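\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}

\title[A Trace Proof of $\ell^p$-Improving]{A Trace Proof of $\ell^p$-Improving on the Moment Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Glidewell's $\ell^p$-improving theorem for discrete fractional integrals and averages on the moment curve. We bound the norm of a matrix by a trace and count the closed walks through one edge. This reduces the theorem directly to Vinogradov's mean value theorem, without the method of refinements or estimates for inhomogeneous Vinogradov systems.
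\end{abstract}

\maketitle

\section{Introduction}
Let $d\ge 2$, and put
$$\gamma(n)=(n,n^2,\ldots,n^d),\qquad s=\frac{d(d+1)}{2}.$$
For $N\in\N$ and $0<\lambda<1$, define operators on functions $f:\Z^d\to\C$ by
$$T_Nf(x)\coloneqq\sum_{n=1}^N f(x-\gamma(n)),\qquad A_N\coloneqq\frac{T_N}{N},\qquad I_\lambda f(x)\coloneqq\sum_{n=1}^\infty\frac{f(x-\gamma(n))}{n^\lambda}.$$
Our aim is a simple proof of the following result of Glidewell \cite[Theorem 1.1]{Gli26}.

\begin{theorem}\label{thm:main}
Let $0<\lambda<1$ and $1\le p,q\le\infty$. The operator $I_\lambda$ is bounded from $\ell^p(\Z^d)$ to $\ell^q(\Z^d)$ whenever
$$\frac1q<\frac1p-\frac{1-\lambda}{s},\qquad \frac1p>1-\lambda,\qquad \frac1q<\lambda.$$
\end{theorem}

The three hypotheses say exactly that $\lambda>\sigma$, where
\begin{equation}\label{eq:sigma}
\sigma=\sigma(p,q)\coloneqq\max\left\{1-s\left(\frac1p-\frac1q\right),\ 1-\frac1p,\ \frac1q\right\}.
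\end{equation}
The proof also gives the companion estimate for averages, which was conjectured in \cite{DHV22} and first proved in \cite{Gli26}.

\begin{corollary}\label{cor:avg}
For $1\le p\le q\le\infty$ and $\epsilon>0$,
$$\|A_N\|_{p\to q}\lesssim_\epsilon N^\epsilon\left(N^{-s(\frac1p-\frac1q)}+N^{-\frac1p}+N^{\frac1q-1}\right).$$
\end{corollary}

Let $J_k(N)$ be the number of solutions of the Vinogradov system
\begin{equation}\label{eq:system}
\gamma(n_1)+\cdots+\gamma(n_k)=\gamma(m_1)+\cdots+\gamma(m_k)
\end{equation}
with all $n_i,m_i\in\{1,\ldots,N\}$. Both results come from the next inequality, whose proof is elementary.

\begin{theorem}\label{thm:trace}
Let $k\ge2$ be an integer and let $r=2-\frac1k$. Then for every $N\in\N$,
$$\|T_N\|_{r\to r'}\le\left(\frac{J_k(2N)}{N}\right)^{\frac1{2k-1}}.$$
\end{theorem}

Since $\|T_N\delta_0\|_{r'}=N^{\frac{k-1}{2k-1}}$, this is sharp up to a factor $N^\epsilon$ whenever $J_k(N)\lessapprox N^k$.

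The idea is easiest to see for finite sets $E,F\subset\Z^d$. Join $x\in F$ to $y\in E$ when $x-y\in\{\gamma(1),\ldots,\gamma(N)\}$, and let $L$ be the number of edges. The adjacency matrix has norm at least $L/\sqrt{\#E\,\#F}$, and the $2k$-th power of its norm is at most the number of closed walks of length $2k$. Each closed walk gives a solution of \eqref{eq:system}. Fixing its first edge fixes one variable, which saves a factor of $N$ by translation invariance. Hence
$$\left(\frac{L}{\sqrt{\#E\,\#F}}\right)^{2k}\le L\cdot\frac{J_k(2N)}{N}.$$
Cancelling $L$ gives Theorem \ref{thm:trace} for indicator functions. To handle general functions, we put weights in the matrix.

Section \ref{sec:reduction} deduces Theorem \ref{thm:main} from Theorem \ref{thm:trace}, which is proved in Section \ref{sec:trace}. Section \ref{sec:avg} records the proof of Corollary \ref{cor:avg}.

\subsection{Notation}
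We abbreviate the norm of $\ell^p(\Z^d)$ to $\|\cdot\|_p$ and the operator norm from $\ell^p(\Z^d)$ to $\ell^q(\Z^d)$ to $\|\cdot\|_{p\to q}$. The exponent conjugate to $p$ is $p'$. Constants implicit in $\lesssim$ may depend on $d,p,q,\lambda$ and on any subscript, but not on $N$ or $f$. The relation $A\lessapprox B$ means that $A\lesssim_\epsilon N^\epsilon B$ for all $\epsilon>0$.

\subsection{Previous Work}
Discrete fractional integrals were studied by Stein--Wainger \cite{SW00}, Oberlin \cite{Obe01}, Pierce \cite{Pie11} and Kim \cite{Kim15}, among others. Han, Kova\v{c}, Lacey, Madrid and Yang \cite{HKLMY20} combined Vinogradov's mean value theorem with the Hausdorff--Young inequality. On the line $q=p'$, this gives sharp bounds for $A_N$ when $2-\frac{2}{2s+1}<p\le2$, which stops short of the critical exponent $2-\frac1s$. Dendrinos, Hughes and Vitturi \cite{DHV22} obtained further estimates on the other side of that exponent.

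Glidewell \cite{Gli26} closed the gap in three steps. He first counts the solutions of an inhomogeneous Vinogradov system in $2s-1$ variables, uniformly in the right-hand side, using exponential sums, a shifting argument related to \cite{BH22}, and two applications of the mean value theorem. He then applies a theorem of Kim \cite{Kim15}, based on Christ's method of refinements \cite{Chr98}, to treat $\lambda>\frac{s-1}{2s-1}$. A separate argument covers the remaining $\lambda$. More recently, Huang and Yu \cite{HY26} treated the curves $n\mapsto n^k$ in $\Z$, in part by counting open walks in a pruned graph.

Like \cite{HKLMY20} and \cite{Gli26}, we take the mean value theorem as given. The only other result we quote is the Riesz--Thorin theorem. Our change is to count closed walks, for which only the homogeneous system \eqref{eq:system} arises and no pruning is needed.

The ingredients have the following sources. Bounding the norm of a matrix by a trace is the standard spectral proof of Sidorenko's inequality for even cycles; see \cite{Sid93,Hat10}. The shift in Lemma \ref{lem:walks} is the classical translation invariance of \eqref{eq:system}, and the lemma is essentially the special case of Glidewell's count in which the right-hand side lies on the curve. The interpolation and dyadic summation in Section \ref{sec:reduction} are routine; compare \cite{HKLMY20,DHV22} and \cite[Section 5.2]{HY26}.

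\subsection{Applications}
Theorem \ref{thm:trace} has no $N^\epsilon$-loss of its own. For example, when $k=d$, Newton's identities show that the $m_i$ in \eqref{eq:system} are a permutation of the $n_i$. Thus $J_d(2N)\le d!\,(2N)^d$. Combining Theorem \ref{thm:trace} with the test function $\delta_0$ gives the following.

\begin{corollary}
If $p=2-\frac1d$, then $N^{-1/p}\le\|A_N\|_{p\to p'}\lesssim N^{-1/p}$.
\end{corollary}

\subsection{Declarations}
{\it Use of AI}. This note, including its proofs, was produced by an AI system.

\section{Proof of Theorem \ref{thm:main} from Theorem \ref{thm:trace}}\label{sec:reduction}

We use the critical case of Vinogradov's mean value theorem. It is classical for $d=2$, and is due to Wooley \cite{Woo16} for $d=3$ and to Bourgain--Demeter--Guth \cite[Theorem 1.1]{BDG16} in general.

\begin{theorem}\label{thm:vmvt}
For $d\ge2$, $s=\frac{d(d+1)}2$ and every $\epsilon>0$, we have $J_s(N)\lesssim_\epsilon N^{s+\epsilon}$.
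\end{theorem}

Theorem \ref{thm:trace} with $k=s$ therefore gives
$$\|T_N\|_{p\to q}\lessapprox N^{\frac{s-1}{2s-1}}\qquad\text{at}\qquad\left(\frac1p,\frac1q\right)=C\coloneqq\left(\frac{s}{2s-1},\frac{s-1}{2s-1}\right).$$
At the points $O=(0,0)$, $P=(1,1)$ and $Q=(1,0)$ we have the trivial bounds
$$\|T_N\|_{\infty\to\infty}\le N,\qquad\|T_N\|_{1\to1}\le N,\qquad\|T_N\|_{1\to\infty}\le1,$$
the last because $\gamma$ is injective.

The point $C$ divides the triangle $OPQ$, which is the region $p\le q$, into the triangles $OPC$, $OQC$ and $PQC$. At the vertices of these three triangles, the exponents of $N$ just listed agree, respectively, with the affine functions
$$1-s\left(\frac1p-\frac1q\right),\qquad 1-\frac1p,\qquad \frac1q.$$
By the Riesz--Thorin theorem, $\log\|T_N\|_{p\to q}$ is a convex function of $(\frac1p,\frac1q)$. Applying this on each triangle and recalling \eqref{eq:sigma}, we obtain
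\begin{equation}\label{eq:TN}
\|T_N\|_{p\to q}\lessapprox N^{\sigma}\qquad(1\le p\le q\le\infty).
\end{equation}

Now let $\lambda,p,q$ be as in Theorem \ref{thm:main}, so that $p<q$ and $\lambda>\sigma$. Grouping the terms with $2^j\le n<2^{j+1}$ gives
$$|I_\lambda f|\le I_\lambda|f|\le\sum_{j\ge0}2^{-j\lambda}\,T_{2^{j+1}}|f|.$$
By \eqref{eq:TN} with $\epsilon=(\lambda-\sigma)/2$,
$$\|I_\lambda f\|_q\lesssim\sum_{j\ge0}2^{-j(\lambda-\sigma)/2}\,\|f\|_p\lesssim\|f\|_p.$$
This proves Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:trace}}\label{sec:trace}

Write $W=J_k(2N)/N$. Call a pair $(x,y)\in\Z^d\times\Z^d$ an \emph{edge} if $x-y=\gamma(n)$ for some $n\in\{1,\ldots,N\}$. This $n$ is unique, and we call it the \emph{label} of the edge. A \emph{closed walk} is a tuple $(x_1,y_1,\ldots,x_k,y_k)$ such that $(x_i,y_i)$ and $(x_{i+1},y_i)$ are edges for $1\le i\le k$, where $x_{k+1}=x_1$. Vertices may repeat.

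\subsection{Closed walks through an edge}

\begin{lemma}\label{lem:walks}
For each edge $(x,y)$, at most $W$ closed walks have $(x_1,y_1)=(x,y)$.
\end{lemma}

\begin{proof}
Given such a walk, let $n_i$ and $m_i$ be the labels of $(x_i,y_i)$ and $(x_{i+1},y_i)$. Summing the identities $x_i-x_{i+1}=\gamma(n_i)-\gamma(m_i)$ shows that the labels solve \eqref{eq:system}. The labels and $x_1=x$ determine the walk, and $n_1$ is the fixed label of $(x,y)$.

By the binomial theorem, adding any $h\in\{1,\ldots,N\}$ to all $2k$ labels gives another solution of \eqref{eq:system}, with entries in $\{1,\ldots,2N\}$. From this solution we recover $h$, since $n_1$ is fixed, and then the walk. So $N$ times the number of walks is at most $J_k(2N)$.
\end{proof}

\subsection{The trace argument}
Let $f,g\ge0$ be finitely supported with $\|f\|_r=\|g\|_r=1$, and set
$$\Lambda\coloneqq\langle T_Nf,g\rangle=\sum_{\text{edges }(x,y)}g(x)f(y).$$
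By positivity and duality, it suffices to prove that $\Lambda^{2k-1}\le W$.

Let $M$ be the matrix with $M(x,y)=(g(x)f(y))^{\frac1{2k}}$ if $(x,y)$ is an edge, and $M(x,y)=0$ otherwise. It has finitely many nonzero entries. Since $\frac1{2k}+\frac r2=1$, and $f^{r/2}$ and $g^{r/2}$ are unit vectors in $\ell^2$,
$$\Lambda=\langle Mf^{r/2},g^{r/2}\rangle\le\|M\|_{2\to2}.$$
The eigenvalues of $MM^T$ are nonnegative, and the largest is $\|M\|_{2\to2}^2$. Therefore
$$\Lambda^{2k}\le\tr\big((MM^T)^k\big)=\sum_{\text{closed walks}}\ \prod_{i=1}^kM(x_i,y_i)M(x_{i+1},y_i).$$
Each $x_i$ and each $y_i$ occurs in two factors of the product. By the inequality of arithmetic and geometric means,
$$\prod_{i=1}^kM(x_i,y_i)M(x_{i+1},y_i)=\prod_{i=1}^k\big(g(x_i)f(y_i)\big)^{\frac1k}\le\frac1k\sum_{i=1}^kg(x_i)f(y_i).$$
Rotating the indices permutes the closed walks, so the $k$ terms on the right have the same sum over all closed walks. Lemma \ref{lem:walks} now gives
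$$\Lambda^{2k}\le\sum_{\text{closed walks}}g(x_1)f(y_1)\le W\sum_{\text{edges }(x,y)}g(x)f(y)=W\Lambda.$$
Hence $\Lambda^{2k-1}\le W$, as required.\qed

\section{Proof of Corollary \ref{cor:avg}}\label{sec:avg}

Dividing \eqref{eq:TN} by $N$ gives
$$\|A_N\|_{p\to q}\lessapprox N^{\sigma-1}=\max\left\{N^{-s(\frac1p-\frac1q)},\ N^{-\frac1p},\ N^{\frac1q-1}\right\},$$
which is the claimed bound.\qed

\end{document}
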